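\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FD}{\mathbf{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
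\newcommand{\eps}{\varepsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A fully ionized plasma with rough data]{Global dynamics of a fully ionized plasma with rough data and polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species Vlasov--Maxwell--Landau system in $\R^3$ for soft potentials, the Coulomb case included. We show that the Maxwellian is asymptotically stable under small perturbations with spatial regularity $B^{3/2}_{2,1}$, no regularity in velocity and only a polynomial tail. No $L^1$ or negative Sobolev norm is required. For integrable data we also obtain decay rates. The $L^2$ norm of the data carries a higher velocity weight than the Besov norm, and we prove that some such gap is unavoidable. The existence proof uses no decay rate. It combines a hypoelliptic estimate, a Strichartz estimate, and an energy estimate in which the electromagnetic field loses half a derivative instead of one.
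\end{abstract}

\maketitle

\section{Introduction}

\subsection{The kinetic model}

Let $F_\pm(t,x,v)$ be the densities of ions and electrons at time $t\ge0$, position $x\in\R^3$ and velocity $v\in\R^3$. With all physical constants equal to one, the Vlasov--Maxwell--Landau system consists of
\begin{equation}\label{V}
\pa_tF_\pm+v\cdot\na_xF_\pm\pm(E+v\times B)\cdot\na_vF_\pm=Q(F_\pm,F_++F_-)
\end{equation}
and
\begin{equation}\label{M}
\pa_tE-\na_x\times B=-j,\quad \pa_tB+\na_x\times E=0,\quad \na_x\cdot E=\rho,\quad \na_x\cdot B=0,
\end{equation}
where $(\rho,j)=\int(1,v)(F_+-F_-)\,dv$. The Landau operator is
\[
Q(F,G)=\na_v\cdot\{(\phi*G)\na_vF-(\phi*\na_vG)F\},\qquad
\phi(v)=|v|^{\ga+2}\Big(I-\frac{v\otimes v}{|v|^2}\Big).
\]
We always assume $-3\le\ga\le-2$. The Coulomb interaction is $\ga=-3$.

Duan \cite{Duan} constructed global solutions near a Maxwellian for $-3\le\ga<-2$. His data have many derivatives in $(x,v)$, Gaussian tails and a small $L^1_x$ norm. In \cite[Remark 1.1(d)]{Duan} he asked how little regularity and velocity integrability would suffice. This paper addresses that question.

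\subsection{Reformulation}

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We write $F_\pm=\mu+f_\pm$, without the customary factor $\mu^{1/2}$, and put $f=[f_+,f_-]$ and $U=(f,E,B)$. Then \eqref{V} becomes
\begin{equation}\label{VM}
\pa_tf+v\cdot\na_xf+\CT_Uf-E\cdot v\mu q_1=\CL f+\CQ(f,f),
\end{equation}
where $q_0={\rm diag}(1,-1)$, $q_1=[1,-1]$, and
\begin{gather*}
\CT_Uf=q_0(E+v\times B)\cdot\na_vf,\qquad \CQ_\pm(f,f')=Q(f_\pm,f'_++f'_-),\\
\CL_\pm f=2Q(f_\pm,\mu)+Q(\mu,f_++f_-).
\end{gather*}
The charge and current are linear in $f$, and we write $\rho(f)$, $j(f)$ when the argument matters. Initial data $U_0=(f_0,E_0,B_0)$ are always assumed to satisfy
\[
\na_x\cdot E_0=\rho(f_0),\qquad \na_x\cdot B_0=0.
\]

\subsection{Macro projection, weights and norms}

The macro component of $f$ is
\[
\Pi f=\big\{a_+[1,0]+a_-[0,1]+\big(b\cdot v+c(|v|^2-3)\big)[1,1]\big\}\mu,
\]
with
\[
a_\pm=\int f_\pm\,dv,\quad b=\frac12\int v(f_++f_-)\,dv,\quad c=\frac1{12}\int(|v|^2-3)(f_++f_-)\,dv.
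\]
Put $\si=\phi*\mu$. For functions of $v$ we use the norms
\begin{gather*}
|u|_\ell=|\jv^\ell u|_{L^2_v},\qquad
|u|_\FD^2=\int\big(\si\na_vu\cdot\na_v\bar u+\jv^\ga|u|^2\big)\,dv,\\
|u|_{\FD,\ell}=|\jv^\ell u|_\FD,\qquad
|S|_{*,\ell}=\sup_{|\varphi|_\FD\le1}|\lag S,\jv^\ell\varphi\rag|.
\end{gather*}
Double bars indicate that the $L^2_x$ norm is taken as well. Let $k$ be the Fourier variable dual to $x$. The energy and its dissipation rate are
\begin{align*}
\CE_\ell(U)&=\|f\|_\ell^2+\|(E,B)\|^2,\\
\CD_\ell(U)&=\|(I-\Pi)f\|_{\FD,\ell}^2+\int_{\R^3}\CD^{\rm mac}\,dk+\int_{|k|\ge1}|w\hat f|_\ell^2\,dk,
\end{align*}
where $w(k,v)=\min\{\jv^{3/2},\jv^{-1}|k|^{1/3}\}$ and
\begin{equation}\label{def.mac}
\CD^{\rm mac}=\frac{|k|^2}{\lag k\rag^2}|(\hat a_\pm,\hat b,\hat c)|^2+|\hat\rho|^2+\frac{1}{\lag k\rag}|\hat E|^2+\frac{|k|^2}{\lag k\rag^3}|\hat B|^2.
\end{equation}
For a time interval $J$, let $X_\ell(J)$ be the space of all $U$ that satisfy \eqref{M} and
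\[
\|U\|_{X_\ell(J)}^2=\operatorname*{ess\,sup}_{t\in J}\CE_\ell(U(t))+\int_J\CD_\ell(U(t))\,dt<\infty.
\]
Let $\Delta_0$ be the Fourier projection onto $\{|k|<1\}$ and, for $n\ge1$, let $\Delta_n$ be the projection onto $\{2^{n-1}\le|k|<2^n\}$. Given indices $(s,\ell,m)$, define
\begin{align}
Y(U)&=\sum_{n\ge0}2^{ns}\CE_\ell(\Delta_nU)^{1/2}+\CE_m(U)^{1/2},\label{def.Y}\\
\|U\|_{\CX(J)}&=\sum_{n\ge0}2^{ns}\|\Delta_nU\|_{X_\ell(J)}+\|U\|_{X_m(J)}.\notag
\end{align}
The sum in \eqref{def.Y} is the $B^s_{2,1}(\R^3_x)$ norm of $(\jv^\ell f,E,B)$, where $f$ takes values in $L^2_v$.

\subsection{Main results}

Solutions are understood in the sense of distributions and are weakly continuous in time.

\begin{theorem}\label{thm.gl}
Let $-3\le\ga\le-2$ and
\begin{equation}\label{ind}
s\ge\tfrac32,\qquad \ell>6,\qquad m>\ell+\tfrac{15}{2}s.
\end{equation}
There is $\eps_0>0$ such that the following holds whenever $Y_0:=Y(U_0)\le\eps_0$.
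\begin{itemize}
\item[(i)] The system \eqref{M}, \eqref{VM} has a global solution with data $U_0$. It is continuous in time for the norm $Y$, and
\begin{equation}\label{main}
\sup_{t\ge0}Y(U(t))\le\|U\|_{\CX([0,\infty))}\lesssim Y_0.
\end{equation}
For each $T>0$ it is the only solution in $\CX([0,T])$. If $\mu+f_{0,\pm}\ge0$, then $\mu+f_\pm\ge0$ at all times.
\item[(ii)] $\sum_n2^{ns}\CE_\ell(\Delta_nU(t))^{1/2}\to0$ as $t\to\infty$.
\item[(iii)] Suppose also that $\jv^\ell f_0\in L^2_vL^1_x$ and $(E_0,B_0)\in L^1_x$, with norms of any size. Then, with $C$ depending on these norms,
\[
\CE_\ell(U(t))^{1/2}\le C(1+t)^{-3/4}.
\]
If $s\ge\frac94$, then also $\CE_\ell(\na_xU(t))^{1/2}\le C(1+t)^{-5/4}$.
\end{itemize}
\end{theorem}

One would prefer a single weight, $m=\ell$. The next theorem shows that \eqref{main} is then false, even for short times.

\begin{theorem}\label{thm.ni}
Let $\ga,s,\ell$ be as above, and let $\ell\le m<\ell+\frac{|\ga+1|}{2}s$. For every $\eps>0$ there is $U_0\in C_c^\infty$, with $f_{0,\pm}\ge0$ and $Y(U_0)\le\eps$, such that no solution on $[0,\eps]$ satisfies $\sup_{t\le\eps}Y(U(t))\le1/\eps$.
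\end{theorem}

\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item[(a)] One may take $(s,\ell,m)=(\frac32,\frac{13}2,18)$. In particular, it is enough that $\jv^{18}f_0$ be small in $L^2_vH^2_x$ and $(E_0,B_0)$ be small in $H^2$.
\item[(b)] The data of \cite{Duan} satisfy all hypotheses of Theorem \ref{thm.gl} with $s=\frac94$, and the rates in (iii) are those found there. By uniqueness the two solutions coincide. The top-order weighted energy was allowed to grow in \cite{Duan}, whereas \eqref{main} bounds the solution uniformly in the norm of the data.
\item[(c)] Among the spaces $B^s_{2,p}$, the space $B^{3/2}_{2,1}$ is the largest that embeds in $L^\infty$. It is the spatially critical space of \cite{DLX}. The embedding keeps the diffusion matrix comparable to $\si$. We do not prove ill-posedness below this regularity.
\item[(d)] For Coulomb collisions, the threshold value of $m-\ell$ lies between $s$ and $\frac{15}2s$. We do not determine it, and we do not claim that $\ell>6$ is optimal.
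\end{itemize}
\end{remark}

We now describe the closest earlier work. The perturbative theory with Coulomb collisions is due to Guo, first without a force \cite{Guo-L} and then with the Poisson force \cite{Guo-VPL}. The latter paper already gives higher velocity weights to lower derivatives. For the full Lorentz force, the argument of \cite{Duan} needs $14$ derivatives in $(x,v)$, as counted in \cite{LZ}. Lei and Zhao \cite{LZ} kept the Gaussian weights and replaced $L^1_x$ by smallness in $\dot H^{-\varrho}$, $\frac12\le\varrho<\frac32$. They need $6$ or $7$ derivatives, depending on $\varrho$. Wang \cite{Wang} constructed classical solutions from the faster decay of the electric field. Cao, Deng and Li \cite{CDL} treated polynomial tails on the torus, for data that are small in a weighted $H^6_{x,v}$ space and belong to a weighted $H^7_{x,v}$ space. All four papers close their estimates through a decay rate for the field.

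Theories at low regularity are available without a force, for instance \cite{DLX,CNY}, and with the Poisson force for hard potentials \cite{DD}. We are not aware of one for \eqref{V}--\eqref{M}.

\subsection{Difficulties and ideas of the proof}

The first difficulty is the acceleration of fast particles. With $u=\jv^\ell f$, the electric force contributes $\iint|E|\jv^{-1}u^2$ to the energy estimate, while Coulomb collisions control only $\iint\jv^{-3}u^2$. Here we use that $E$ decays in space. We show that $\jv^{-1}|D_x|^{1/3}u$ is square integrable in space and time, also in the presence of a small Lorentz force in $L^2_tL^\infty_x$. This controls the electric term as soon as $E\in L^2_tL^9_x$. The gain of $1/3$ of a derivative is the usual kinetic one \cite{Bou}, and multiplier proofs of such estimates are well known, see \cite{HP}. What matters here is the exact power of $\jv$. The same gain, interpolated with the higher moment in $Y$, lets us treat the entire Lorentz term as a source at top order. No velocity derivative of the equation is taken.

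The second difficulty is to place $(E,B)$ in $L^2_tL^\infty_x$. In \cite{DS,Duan} the dissipation of the field is one derivative weaker than the energy. In the nonrelativistic model, however, a wave of frequency $k$ resonates with the particles on the planes $k\cdot v=\mp|k|$. We test the equation on layers of width $|k|^{-1/3}$ around these planes and obtain \eqref{def.mac}, which loses half a derivative. This loss is sharp, by Remark \ref{rem.sharp}. The corresponding damping rate $|k|^{-1}$ was found by spectral analysis for hard spheres by Li, Yang and Zhong \cite{LYZ}. A Strichartz estimate on time intervals of length $|k|^{1/2}$ recovers the remaining half derivative.

The third difficulty is that a velocity weight destroys the cancellation between $E\cdot v\mu$ and the current. We use Caflisch's decomposition \cite{Caf} into a polynomial and a Gaussian part, as was done for the Boltzmann equation in \cite{DLL,CDLi}, with a splitting of $\CL$ similar to that of \cite{CM}. The current of the polynomial part then acts on the field. It is controlled by a second test function adapted to the resonant planes.

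Section \ref{sec2} collects velocity estimates and moment equations. Section \ref{sec3} treats the linearized system. Theorem \ref{thm.gl} is proved in Section \ref{sec4}, and Theorem \ref{thm.ni} in Section \ref{sec5}.

\subsection{Notations}

The constants $C$ (large) and $\ka>0$ (small), and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $\ga$ and the indices unless we say otherwise. They never depend on the time interval. We write $\lag\cdot,\cdot\rag$ for the $L^2$ pairing in $v$ or in $(x,v)$, and $(z|z')=z\cdot\bar z'$ for complex vectors or matrices. Mixed norms are ordered as time, space, velocity. For example, $\|S\|_{L^2(*,\ell)}^2=\int\|S\|_{*,\ell}^2\,dt$.

\section{Preliminary}\label{sec2}

\subsection{Basic estimates on the collision and force terms}

Put
\[
L=-\mu^{-1/2}\CL\mu^{1/2},\qquad P=\mu^{-1/2}\Pi\mu^{1/2},\qquad |h|_\si^2=|h|_\FD^2+|h|_{1+\ga/2}^2.
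\]
The following facts are from \cite{DL,Guo-L}. For two species see \cite{Guo-VPL} and \cite[Lemma 2.1]{Duan}.

\begin{lemma}\label{lem.L}
The matrix $\si$ is smooth, and $\si z\cdot z\sim\jv^\ga(|z|^2+|v\times z|^2)$ for $z\in\R^3$. The operator $L$ is symmetric, $P$ is the orthogonal projection onto its null space, and
\[
|\lag Lh,h'\rag|\lesssim|h|_\si|h'|_\si,\qquad \lag Lh,h\rag\ge\ka|(I-P)h|_\si^2.
\]
\end{lemma}

Since $-3\le\ga\le-2$, it follows that
\begin{gather}
|\jv^{-3/2}u|_{H^1_v}\lesssim|u|_\FD\lesssim|u|_{H^1_v},\label{H1}\\
|(E+v\times B)\cdot z|\lesssim|(E,B)|\,\jv^{3/2}(\si z\cdot z)^{1/2}.\label{force}
\end{gather}
We also use that $|u|_{\FD,\ell}^2\sim\int\jv^{2\ell}(\si\na_vu\cdot\na_v\bar u+\jv^\ga|u|^2)\,dv$. The next two lemmas are variants of estimates in \cite{CM,CDL}.

\begin{lemma}\label{lem.Q}
For $\ell\ge0$,
\begin{align}
|Q(F,G)|_{*,\ell}&\lesssim|G|_4\big(|F|_{\FD,\ell}+|F|_{\ell+1+\ga/2}\big),\label{Q1}\\
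|\mu^{-1/2}Q(\mu,G)|_{*,0}&\lesssim|G|_4,\label{Q2}\\
|(E+v\times B)\cdot\na_vF|_{*,\ell}&\lesssim|(E,B)|\,|F|_{\ell+3/2}.\label{Q3}
\end{align}
\end{lemma}

\begin{proof}
We have $\phi*\na G=(\na\cdot\phi)*G$ with $\na\cdot\phi(z)=-2|z|^\ga z$. We claim that
\begin{equation}\label{coef}
\phi*|G|\lesssim|G|_4\,\si,\qquad
|(\na\cdot\phi)*G|\lesssim\jv^{\ga+1}|G|_4+\jv^{\ga-1}G_1,
\end{equation}
where $G_1=|\cdot|^{-2}*(\jv^4|G|)$ and the first inequality is between matrices. Note that $|G_1|_{L^6}\lesssim|G|_4$ by the Hardy--Littlewood--Sobolev inequality.

Split the convolutions at $|v-v_*|=\jv/2$. In the outer region, $|\phi(v-v_*)|\lesssim\jv^{\ga+2}$ and $|\na\cdot\phi(v-v_*)|\lesssim\jv^{\ga+1}$. For $z=v/|v|$ we have the better bound
\[
\phi(v-v_*)z\cdot z=|v-v_*|^\ga|v_*\times z|^2\lesssim\jv^\ga|v_*|^2.
\]
Moreover $\int\jv^2|G|\lesssim|G|_4$, and a nonnegative quadratic form is at most twice the sum of its values on the radial and tangential parts of a vector. So the outer region contributes as claimed.

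In the inner region $\lag v_*\rag\ge\jv/2$. By Cauchy--Schwarz its contribution to $\phi*|G|$ is $O(\jv^{\ga+7/2-4}|G|_4)$. Since $|v-v_*|^{\ga+1}\le\jv^{\ga+3}|v-v_*|^{-2}$ there, its contribution to the second convolution is $O(\jv^{\ga-1}G_1)$. This proves \eqref{coef}.

Test $Q(F,G)$ against $\jv^\ell\varphi$ and integrate by parts. The diffusion term is $O(|G|_4|F|_{\FD,\ell}|\varphi|_\FD)$. The drift term is at most a constant times
\[
\big(|G|_4|F|_{\ell+1+\ga/2}+|G_1|_{L^6}\,|\jv^{\ell-1+\ga/2}F|_{L^3}\big)|\varphi|_\FD.
\]
The $L^3$ norm is $O(|F|_{\FD,\ell})$ by \eqref{H1}, which gives \eqref{Q1}. Estimate \eqref{Q2} follows from \eqref{coef} and
\[
\lag\mu^{-1/2}Q(\mu,G),\varphi\rag=\int\mu^{1/2}\{(\phi*G)v+(\na\cdot\phi)*G\}\cdot(\na\varphi+\tfrac12v\varphi)\,dv.
\]
For \eqref{Q3}, integrate by parts and use \eqref{force}.
\end{proof}

Fix $\ell>6$. For a constant $M$ we split $\CL=\CA+\CB$, where
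\[
(\CB g)_\pm=2Q(g_\pm,\mu)-M1_{|v|\le M}\,g_\pm,\qquad
(\CA g)_\pm=Q(\mu,g_++g_-)+M1_{|v|\le M}\,g_\pm.
\]

\begin{lemma}\label{lem.B}
If $M=M(\ell)$ is large and $u=\jv^\ell g$, then
\[
\jv^\ell\CB g=2\na_v\cdot(\si\na_vu)+\be\cdot\na_vu+\be_0u,
\]
where $|\be|\lesssim\jv^{\ga+1}$, $|\be_0|+|\na\cdot\be|\lesssim\jv^\ga$ and $\be_0-\frac12\na\cdot\be\le-\ka\jv^\ga$. In particular, $\lag\CB g,\jv^{2\ell}g\rag\le-\ka|g|_{\FD,\ell}^2$.
\end{lemma}

\begin{proof}
Since $\phi(z)z=0$, we have $\si v=-\phi*\na\mu=2(|z|^\ga z)*\mu$. Hence $Q(g,\mu)=\na\cdot(\si\na g+\si vg)$. With $\zeta=\ell v\jv^{-2}$, the formula holds for
\[
\be=2\si(v-2\zeta),\qquad \be_0=2\na\cdot(\si(v-\zeta))-2\si\zeta\cdot(v-\zeta)-M1_{|v|\le M}.
\]
The function $\na\cdot(\si v)$ equals $2(\ga+3)|\cdot|^\ga*\mu$ if $\ga>-3$, and $8\pi\mu$ if $\ga=-3$. Also $\si v\cdot v=(2+o(1))|v|^{\ga+2}$ at infinity. The upper bounds follow, and
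\[
\be_0-\tfrac12\na\cdot\be+M1_{|v|\le M}=\na\cdot(\si v)-2\si\zeta\cdot(v-\zeta)=\big(2(\ga+3)-4\ell+o(1)\big)|v|^\ga.
\]
The coefficient is negative, so a large $M$ gives the claim.
\end{proof}

Note that $|F|_{\ell+1+\ga/2}\le\min\{|F|_\ell,|F|_{\FD,\ell+1}\}$. For $\ell>6$, Lemma \ref{lem.Q} and \eqref{H1} therefore give
\begin{equation}\label{AB}
|\mu^{-1/2}\CA g|_{*,0}\lesssim|g|_4,\qquad
|g|_4+\int\jv^3|g|\,dv+|\CB g|_{*,4}+|\CL g|_{*,4}\lesssim|g|_{\FD,\ell}.
\end{equation}
By \eqref{H1}, the moments of $S$ of order at most two are $O(|S|_{*,4})$. The collision invariants give $\Pi\CL=\CL\Pi=0$ and $\Pi\CQ(f,f)=0$. For $\wt U=(\tilde f,\wt E,\wt B)$, the coefficients of $\Pi\CT_{\wt U}f$ are
\begin{equation}\label{PT}
a_\pm=0,\qquad b=-\tfrac12\big(\rho(f)\wt E+j(f)\times\wt B\big),\qquad c=-\tfrac16\,j(f)\cdot\wt E.
\end{equation}

\subsection{Weak solutions of linear equations}\label{sec.weak}

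Fix $T<\infty$ and $\wt E,\wt B\in L^\infty_{t,x}$. Let $\CH$ be the Hilbert space with squared norm $\int_0^T(\|u\|_\FD^2+\|u\|^2)\,dt$. Suppose that $u\in\CH$ and
\[
\pa_tu+v\cdot\na_xu\pm(\wt E+v\times\wt B)\cdot\na_vu=R\in\CH'.
\]
Then $u\in C([0,T];L^2)$ and, with $u^-=\min\{u,0\}$,
\begin{equation}\label{chain}
\tfrac{d}{dt}\|u\|^2=2\lag R,u\rag,\qquad \tfrac{d}{dt}\|u^-\|^2=2\lag R,u^-\rag.
\end{equation}
Indeed, if $u$ has bounded support in $v$, the force term lies in $L^2$. After mollification in $x$, which commutes with $\pa_t+v\cdot\na_x$, the usual parabolic chain rule applies. In general we apply this to $\chi(|v|/N)u$, where $\chi$ is a smooth cutoff, and to differences of such functions. The radial cutoff commutes with the magnetic term, and its commutator with the electric term is $O(1/N)$ on $L^2$.

Now let $R=Ku+S$ with $S\in\CH'$. Assume that $K$ acts at each fixed time, is bounded from $\CH$ to $\CH'$, and satisfies $\lag Ku,u\rag\le-\ka\|u\|_\FD^2+C\|u\|^2$. Then each datum in $L^2$ gives exactly one solution in $\CH$. Uniqueness follows from \eqref{chain}. Existence follows from Lions' variant of the Lax--Milgram theorem, as in \cite[Appendix A]{Deg}. To apply it, multiply $u$ by $e^{-C't}$ with $C'$ large. The transport field is divergence free, so the weak form is then coercive on $C_c^\infty([0,T)\times\R^6)$ for the norm $\|\varphi\|_\CH+\|\varphi(0)\|$.

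The same argument covers systems of such equations coupled by terms that are bounded from $L^2$ to $\CH'$. It also allows a coupling, bounded on $L^2$, with the two evolution equations in \eqref{M}. By Lemmas \ref{lem.L}--\ref{lem.B}, every linear problem below has this form once the weight is included in the unknown.

\subsection{Macro structure}\label{sec.mac}

Let $\ell>6$, and let $U$ solve \eqref{M} and
\begin{equation}\label{lsS}
\pa_tf+v\cdot\na_xf-E\cdot v\mu q_1=\CL f+S',\qquad \int S'_\pm\,dv=0.
\end{equation}
Whenever we work at a fixed frequency $k\ne0$, we omit the hats and write
\[
\la=|k|,\quad \omega=k/|k|,\quad z_\perp=z-(z\cdot\omega)\omega,\quad d=|(I-\Pi)f|_{\FD,\ell}+|S'|_{*,4}.
\]
By \eqref{AB}, $|j|+|\CL f+S'|_{*,4}\lesssim d$. With $a=\frac12(a_++a_-)$, the moments of \eqref{lsS} are
\begin{equation}\label{mom1}
\begin{aligned}
&\pa_ta+ik\cdot b=0,&&\pa_tb+ik(a+2c)=O(\lag\la\rag d),\\
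&\pa_tc+\tfrac13ik\cdot b=O(\lag\la\rag d),&&\\
&\pa_t\rho+ik\cdot j=0,&&\pa_tj+ik\rho-2E=O(\lag\la\rag d).
\end{aligned}
\end{equation}

The thirteen functions $\mu$, $v_p\mu$, $v_pv_q\mu$, $v_p|v|^2\mu$ are linearly independent. So we can prescribe their integrals against a test function in $C_c^\infty$. Choose $\varphi_n$ and $\varphi_{nn'}$ with
\[
\int v_p|v|^2\mu\varphi_n=\de_{pn},\qquad
\int v_pv_q\mu\varphi_{nn'}=\de_{pn}\de_{qn'}+\de_{pn'}\de_{qn}-\tfrac23\de_{pq}\de_{nn'},
\]
and with all the other integrals zero. Let $\Lambda_n$ and $\Theta_{nn'}$ be the integrals of $\frac12(f_++f_-)$ against these functions. They vanish on $\Pi f$, so $|\Lambda|+|\Theta|\lesssim\min\{d,|f|_\ell\}$, and
\begin{equation}\label{mom2}
\begin{aligned}
&\pa_t\Lambda+ikc=O(\lag\la\rag d),\\
&\pa_t\Theta+i\big(k\otimes b+b\otimes k-\tfrac23(k\cdot b)I\big)=O(\lag\la\rag d).
\end{aligned}
\end{equation}
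The Maxwell equations give $|E-E_\perp|=|\rho|/\la$ and
\begin{equation}\label{wave}
(\pa_t\mp i\la)W_\pm=-j_\perp,\qquad W_\pm=E_\perp\pm\omega\times B.
\end{equation}

We add two families of moments adapted to the resonant planes $\omega\cdot v=\mp1$. Let
\[
\theta_0(z)=e^{-z^2/2},\qquad \theta_1(z)=z^{-1}\big\{1-(1-z^2)e^{-z^2/2}\big\}.
\]
Both functions are smooth and lie in $H^1(\R)$. For $\nu\in\{0,1\}$ they satisfy
\begin{equation}\label{theta}
z\theta_\nu(z)=\nu-\vartheta_\nu'(z),\qquad \vartheta_\nu(z)=z^\nu e^{-z^2/2}.
\end{equation}
For $\la\ge1$ and a scalar function $u(v)$, define
\[
n^\nu_\pm(u)=\int\la^{1/3}\theta_\nu\big(\la^{1/3}(\omega\cdot v\pm1)\big)\,v_\perp\,u\,dv.
\]

\begin{lemma}\label{lem.res}
We have $|n^\nu_\pm(u)|\lesssim\min\{\la^{1/6}|u|_4,\ \la^{1/2}|u|_{*,4}\}$. If $\pa_tu+ik\cdot vu=R$, then
\begin{equation}\label{res}
(\pa_t\mp i\la)n^\nu_\pm(u)=n^\nu_\pm(R)-i\nu\la\int v_\perp u\,dv+O(\la^{1/2}|u|_{\FD,6}).
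\end{equation}
\end{lemma}

\begin{proof}
The test function multiplied by $\jv^{-4}$ has $L^2$ norm $O(\la^{1/6})$ and $H^1$ norm $O(\la^{1/2})$. With \eqref{H1} this gives the first statement. Put $y=\omega\cdot v\pm1$, so that $(\pa_t\mp i\la)u=R-i\la yu$. By \eqref{theta} and an integration by parts in the direction $\omega$,
\[
n^\nu_\pm(\la yu)=\nu\la\int v_\perp u\,dv+\la^{2/3}\int\vartheta_\nu(\la^{1/3}y)\,v_\perp\,\omega\cdot\na_vu\,dv.
\]
The last term is $O(\la^{2/3-1/6}|\na_vu|_4)$, and $|\na_vu|_4\lesssim|u|_{\FD,6}$.
\end{proof}

\section{Linearized analysis}\label{sec3}

Given bounded fields $\wt E,\wt B$, we consider \eqref{M} together with
\begin{equation}\label{ls}
\pa_tf+v\cdot\na_xf+\CT_{\wt U}f-E\cdot v\mu q_1=\CL f+S,\qquad U(0)=U_0.
\end{equation}
Sources are assumed to satisfy $\int S_\pm\,dv=0$ and are measured by
\[
\|S\|_{N_\ell}=\|S\|_{L^2(*,\ell)}+\|\Delta_0\Pi S\|_{L^1_tL^2_{x,v}}.
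\]

\begin{theorem}\label{thm.lin}
For each $\ell>6$ there is $\de>0$ with the following property. Let $J=[0,T]$ or $[0,\infty)$, and assume that on $J$
\begin{equation}\label{small}
\|\wt E\|_{L^2_tL^2_x}+\|(\wt E,\wt B)\|_{L^2_tL^\infty_x}\le\de.
\end{equation}
If $\CE_\ell(U_0)$ and $\|S\|_{N_\ell}$ are finite, then \eqref{M}, \eqref{ls} has a unique solution in $X_\ell(J)$. It is continuous in time for the norm $\CE_\ell^{1/2}$, and
\[
\|U\|_{X_\ell(J)}\lesssim\CE_\ell(U_0)^{1/2}+\|S\|_{N_\ell(J)}.
\]
\end{theorem}

The proof needs two lemmas. The first controls the polynomial tail.

\begin{lemma}\label{lem.tail}
Assume \eqref{small} with $\de$ small. If $\jv^\ell g\in\CH$ and
\[
\pa_tg+v\cdot\na_xg+\CT_{\wt U}g=\CB g+S_1,
\]
then
\[
\sup_{t\le T}\|g\|_\ell^2+\int_0^T\big(\|g\|_{\FD,\ell}^2+\||D_x|^{1/3}g\|_{\ell-1}^2\big)\,dt\lesssim\|g(0)\|_\ell^2+\|S_1\|_{L^2(*,\ell)}^2.
\]
\end{lemma}

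\begin{proof}
The two components decouple. Let $u=\jv^\ell g_\pm$ and set
\[
A^2=\sup_t\|u\|^2+\int_0^T\|u\|_\FD^2\,dt,\quad
A_1=\|\jv^{-1}|D_x|^{1/3}u\|_{L^2_{t,x,v}},\quad
\Sigma=\|S_1\|_{L^2(*,\ell)}.
\]
By Lemma \ref{lem.B}, $(\pa_t+v\cdot\na_x)u=R_1+R_2+R_3$, where
\begin{align*}
R_1&=2\na_v\cdot(\si\na_vu)+\be_0u+\jv^\ell S_{1,\pm},\qquad R_2=\be\cdot\na_vu,\\
R_3&=\mp(\wt E+v\times\wt B)\cdot\na_vu\pm\ell\jv^{-2}(\wt E\cdot v)u.
\end{align*}

\medskip\noindent{\bf Step 1.} We show that $A_1\lesssim A+\Sigma$. Take a smooth partition $\sum_r\chi_r^2(v)=1$, indexed by $r=1,2,4,\dots$, with $\jv\sim r$ on the support of $\chi_r$ and $|\na\chi_r|\lesssim1$. Put $u_r=\chi_ru$. Let $\eta$ be dual to $v$, and let $M_r$ be the Fourier multiplier in $(x,v)$ with symbol
\[
\arctan y,\qquad y=r^{-1/2}|k|^{-4/3}\,k\cdot\eta.
\]
It is self-adjoint, and bounded on $L^2$ and on $L^2_xH^1_v$ uniformly in $r$. The Fourier transform turns $v\cdot\na_x$ into $-k\cdot\na_\eta$. Since $(1+y^2)^{-1}\ge1-y^2$,
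\[
k\cdot\na_\eta\arctan y=\frac{r^{-1/2}|k|^{2/3}}{1+y^2}\ge r^{-1/2}|k|^{2/3}-r^{-3/2}|\eta|^2.
\]
Computing at each fixed $k$ and then integrating in $k$, we get
\[
\frac{d}{dt}\lag M_ru_r,u_r\rag+r^{-1/2}\||D_x|^{1/3}u_r\|^2\le r^{-3/2}\|\na_vu_r\|^2+2\sum_{p=1}^3\lag R_p,\chi_rM_ru_r\rag.
\]
Multiply by $r^{-3/2}$, integrate in time and sum over $r$. Since $\sum_rr^{-3}\|\na_vu_r\|^2\lesssim\|u\|_\FD^2$ by \eqref{H1},
\[
A_1^2\lesssim A^2+\sum_{p=1}^3\int_0^T\sum_rr^{-3/2}|\lag R_p,\chi_rM_ru_r\rag|\,dt.
\]

By Lemma \ref{lem.L}, $\|u_r\|_{L^2_xH^1_v}\lesssim r^{-\ga/2}\|u\|_\FD$, and hence
\[
\|\chi_rM_ru_r\|_\FD\lesssim r^{1+\ga/2}\|u_r\|_{L^2_xH^1_v}\lesssim r\|u\|_\FD.
\]
Also $\|\chi_rR_2\|\lesssim r^{1+\ga/2}\|u\|_\FD$. Therefore
\[
|\lag R_1,\chi_rM_ru_r\rag|+|\lag R_2,\chi_rM_ru_r\rag|\lesssim r\big(\|u\|_\FD+\|S_1\|_{*,\ell}\big)\|u\|_\FD.
\]
As $\sum_rr^{-1/2}<\infty$, these two terms contribute $O(A^2+A\Sigma)$. For the force term, Cauchy--Schwarz in $r$ and \eqref{force} give
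\[
\sum_rr^{-3/2}\|\chi_rR_3\|\,\|u_r\|\lesssim\|\jv^{-3/2}R_3\|\,\|u\|\lesssim\|(\wt E,\wt B)\|_{L^\infty_x}\|u\|_\FD\|u\|.
\]
Its time integral is $O(\de A^2)$. This proves $A_1\lesssim A+\Sigma$.

\medskip\noindent{\bf Step 2.} By \eqref{chain} and Lemma \ref{lem.B},
\[
A^2\lesssim\|u(0)\|^2+\Sigma^2+\int_0^T\!\!\iint|\wt E|\,\jv^{-1}u^2\,dx\,dv\,dt.
\]
We have $\dot H^{1/3}(\R^3)\subset L^{18/7}$ and $\frac19+\frac12+\frac7{18}=1$. So the last integral is at most $C\|\wt E\|_{L^2_tL^9_x}AA_1\lesssim\de A(A+\Sigma)$. For small $\de$ it is absorbed.
\end{proof}

The second lemma gives the dissipation \eqref{def.mac}. Apart from the high frequencies of the field, its proof follows \cite{DS}.

\begin{lemma}\label{lem.mac}
In the setting of Section \ref{sec.mac} there is a functional $\CE^{\rm int}(t,k)$ such that
\[
|\CE^{\rm int}|\lesssim|\hat f|_\ell^2+|(\hat E,\hat B)|^2,\qquad
\pa_t\CE^{\rm int}+\ka\CD^{\rm mac}\lesssim d^2.
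\]
\end{lemma}

\begin{proof}
Let
\[
I_1=\re\big\{(\Lambda|ikc)+(\Theta|ik\otimes b)+\tfrac14(b|ika)+(j|ik\rho)\big\}.
\]
Gauss's law gives $(E|ik\rho)=-|\rho|^2$. By \eqref{mom1} and \eqref{mom2},
\begin{multline*}
\pa_tI_1+\la^2\big(|c|^2+|b|^2+\tfrac14|a|^2+\tfrac12\re(c\bar a)\big)+\tfrac1{12}|k\cdot b|^2+(\la^2+2)|\rho|^2\\
=O\big(\la\lag\la\rag\,d\,(|(a,b,c,\rho)|+d)\big).
\end{multline*}
The quadratic form in $(a,b,c)$ is positive definite, so
\begin{equation}\label{I1}
\pa_tI_1+\ka\la^2|(a_\pm,b,c)|^2+\ka\lag\la\rag^2|\rho|^2\lesssim\lag\la\rag^2d^2.
\end{equation}
For $I_2=-\re(E|ik\times B)$, the Maxwell equations give
\begin{equation}\label{I2}
\pa_tI_2+\tfrac12\la^2|B|^2\le\la^2|E_\perp|^2+Cd^2.
\end{equation}

If $\la<1$, put $I_3=-\re(j|E)$. The equation for $j$ in \eqref{mom1} gives
\[
\pa_tI_3+|E|^2\lesssim d^2+\la d|B|.
\]
So $\CE^{\rm int}=I_1+\frac12I_2+I_3$ has the required properties.

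If $\la\ge1$, apply Lemma \ref{lem.res} with $\nu=0$ to $u=f_+-f_-$. Put $d'=d+|\rho|$. Then $|u|_{\FD,6}\lesssim d'$, and $R=2E\cdot v\mu+R'$ with $|R'|_{*,4}\lesssim d$. For both signs,
\[
n^0_\pm(2E\cdot v\mu)=c_\la E_\perp,\qquad
c_\la=\frac{2}{\sqrt{2\pi}}\int_\R e^{-z^2/2}\,e^{-(\la^{-1/3}z-1)^2/2}\,dz\sim1.
\]
Let $I_3=-\sum_\pm\re(n^0_\pm(u)|W_\pm)$. The terms $\mp i\la$ in \eqref{wave} and \eqref{res} cancel in $\pa_tI_3$, and $W_++W_-=2E_\perp$. Hence
\[
\pa_tI_3+2c_\la|E_\perp|^2\lesssim\la^{1/2}d'\,|(E_\perp,B)|+\la^{1/6}d'^2.
\]
Adding $c_\la\la^{-2}$ times \eqref{I2}, we find
\[
\pa_t(I_3+c_\la\la^{-2}I_2)+\ka|(E_\perp,B)|^2\lesssim\la\,(d^2+|\rho|^2).
\]
Recall that $|E-E_\perp|\le|\rho|$. In view of \eqref{I1} we may take
\[
\CE^{\rm int}=\la^{-2}I_1+\ka'\la^{-1}(I_3+c_\la\la^{-2}I_2)
\]
with $\ka'>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lin}]
It suffices to treat $T<\infty$, with constants independent of $T$. Existence, uniqueness and continuity follow from Section \ref{sec.weak}. The constraints in \eqref{M} persist because $\pa_t\rho+\na_x\cdot j=0$. We prove the estimate in three steps.

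\medskip\noindent{\bf Step 1.} Solve the system
\begin{align*}
\pa_tg+v\cdot\na_xg+\CT_{\wt U}g&=\CB g+S-\CT_{\wt U}(\mu^{1/2}h),& g(0)&=f_0,\\
\pa_th+v\cdot\na_xh-E\cdot v\mu^{1/2}q_1+Lh&=\mu^{-1/2}\CA g,& h(0)&=0,
\end{align*}
together with the Maxwell equations for the current $j(g+\mu^{1/2}h)$. By uniqueness, $f=g+\mu^{1/2}h$. Put $S'=S-\CT_{\wt U}f$. Then \eqref{lsS} holds, and
\begin{equation}\label{geq}
\pa_tg+v\cdot\na_xg=\CB g+S'.
\end{equation}
Let $\sG^2$ be the left side of the estimate in Lemma \ref{lem.tail} plus $\|S'\|_{N_4}^2$, and let
\begin{align*}
\sH_0^2&=\sup_t\big(\|h\|^2+\|(E,B)\|^2\big)+\int_0^T\|(I-P)h\|_\si^2\,dt,\\
\sH^2&=\sH_0^2+\int_0^T\!\!\int\CD^{\rm mac}\,dk\,dt.
\end{align*}
These quantities are finite. Since $\mu^{1/2}Ph=\Pi f-\Pi g$, we have
\begin{equation}\label{hmac}
\int_0^T\big(\|(I-\Delta_0P)h\|_\si^2+\|\na_x\Delta_0h\|_\si^2+\|(\rho,j)\|^2\big)\,dt\lesssim\sG^2+\sH^2.
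\end{equation}
Using $w\le\jv^{-1}|k|^{1/3}$ for $g$ and $w\le\jv^{3/2}$ for $\mu^{1/2}h$, we see that $\|U\|_{X_\ell}\lesssim\sG+\sH$.

By \eqref{Q3}, \eqref{PT}, \eqref{small} and \eqref{hmac},
\[
\|\CT_{\wt U}(\mu^{1/2}h)\|_{L^2(*,\ell)}+\|\CT_{\wt U}f\|_{N_4}\lesssim\de(\sG+\sH).
\]
Also $\|(I-\Pi)f\|_{\FD,\ell}\lesssim\|g\|_{\FD,\ell}+\|(I-P)h\|_\si$. Lemmas \ref{lem.tail} and \ref{lem.mac} therefore give
\begin{equation}\label{GH}
\sG\lesssim\|f_0\|_\ell+\|S\|_{N_\ell}+\de(\sG+\sH),\qquad \sH\lesssim\sG+\sH_0.
\end{equation}
We claim that
\begin{equation}\label{claim}
\sH_0^2\lesssim\CE_\ell(U_0)+\sG(\sG+\sH).
\end{equation}
Given this, $\sH\lesssim\CE_\ell(U_0)^{1/2}+\sG$, and the theorem follows from \eqref{GH} for small $\de$.

\medskip\noindent{\bf Step 2.} The low frequencies of $Ph$ are only weakly dissipated, so we add those of $\Pi g$ to them. Set $\tilde h=h+\mu^{-1/2}\Delta_0\Pi g$. By \eqref{geq} and $\Pi\CB=-\Pi\CA$,
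\begin{multline*}
\pa_t\tilde h+v\cdot\na_x\tilde h-E\cdot v\mu^{1/2}q_1+L\tilde h\\
=\mu^{-1/2}\big\{(I-\Delta_0\Pi)\CA g+\Delta_0[v\cdot\na_x,\Pi]g+\Delta_0\Pi S'\big\}.
\end{multline*}
Take the product with $\tilde h$ and add the energy identity for the field. Since $j(\Pi g)=0$, \eqref{AB} gives
\begin{multline*}
\frac12\frac{d}{dt}\big(\|\tilde h\|^2+\|(E,B)\|^2\big)+\ka\|(I-P)h\|_\si^2+\int j(g)\cdot E\,dx\\
\lesssim\|g\|_{\FD,\ell}\big(\|(I-\Delta_0P)h\|_\si+\|\na_x\Delta_0\tilde h\|_\si\big)+\|\Delta_0\Pi S'\|\,\|\tilde h\|.
\end{multline*}
By \eqref{hmac}, the time integral of the right side is $O(\sG(\sG+\sH))$. It remains to prove the same bound for $\int_0^t\!\int j(g)\cdot E$, uniformly in $t\le T$.

\medskip\noindent{\bf Step 3.} For $|k|<1$, and for the part $E-E_\perp$, this follows directly from \eqref{def.mac}. For $\la=|k|\ge1$, apply Lemma \ref{lem.res} with $\nu=1$ to $g_+-g_-$, using \eqref{geq}. Put $n_\pm=n^1_\pm(g_+-g_-)$ and $d_g=|g|_{\FD,\ell}+|S'|_{*,4}$. Then
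\[
j_\perp(g)=i\la^{-1}(\pa_t\mp i\la)n_\pm+O(\la^{-1/2}d_g).
\]
Together with \eqref{wave} this yields
\begin{equation}\label{corr}
(j_\perp(g)|W_\pm)=i\la^{-1}\big\{\pa_t(n_\pm|W_\pm)+(n_\pm|j_\perp(f))\big\}+O(\la^{-1/2}|W_\pm|\,d_g).
\end{equation}
Here $|n_\pm|\lesssim\la^{1/6}|g|_4$ and $\la^{-1}|W_\pm|^2\lesssim\CD^{\rm mac}$. So the integral of \eqref{corr} over $[0,t]\times\{|k|\ge1\}$ is $O(\sG(\sG+\sH))$. Since $2E_\perp=W_++W_-$, this proves \eqref{claim}.
\end{proof}

\begin{remark}\label{rem.sharp}
The power $|k|^{-1}$ in \eqref{def.mac} cannot be improved. Let $\wt E$, $\wt B$, $S$ and $f_0$ vanish, so that $g=0$. Fix $k$ and normalize $|(\hat E_0,\hat B_0)(k)|=1$. The energy identity at this frequency and Lemma \ref{lem.mac} give $|f|_4+|W_\pm|\lesssim1$ and $\int_0^\infty d'^2dt\lesssim1$. Since $\theta_1$ is odd and $|\theta_1(z)|\lesssim|z|^{-1}$, we have $|n^1_\pm(E\cdot v\mu)|\lesssim|E|$. The computation \eqref{corr}, applied to $f_+-f_-$, then gives
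\[
\big||W_\pm(t)|^2-|W_\pm(0)|^2\big|\lesssim\la^{-5/6}+(t/\la)^{1/2}+t/\la.
\]
Hence $\int_0^\infty|(\hat E,\hat B)|^2dt\gtrsim|k|$ for large $|k|$.
\end{remark}

\section{Global a priori estimates}\label{sec4}

In this section the indices satisfy \eqref{ind}. The lemmas hold on any time interval.

\subsection{Dispersion of the electromagnetic field}

We use the Strichartz estimate in $\R^3$, see \cite{KT}:
\[
\|e^{\pm it|D_x|}\psi\|_{L^3_tL^6_x}\lesssim\|\psi\|_{\dot H^{2/3}}.
\]

\begin{lemma}\label{lem.str}
For $U\in X_\ell$ and $n\ge0$,
\[
\|\Delta_n(E,B)\|_{L^2_tL^\infty_x}\lesssim2^{3n/2}\|\Delta_nU\|_{X_\ell}.
\]
\end{lemma}

\begin{proof}
Since $|k|^{-1}$ is square integrable near $0$,
\begin{equation}\label{low}
\|\Delta_0\psi\|_{L^\infty_x}\lesssim\|\na_x\Delta_0\psi\|.
\end{equation}
This settles $n=0$. For $n\ge1$ put $\la=2^n$, and assume that $U=\Delta_nU$ has norm one. The longitudinal part of $E$ is $O(\la^{1/2}\|\rho\|)$ in $L^\infty_x$, which is more than enough. The remaining components are combinations of $W_\pm$ and $\omega\times W_\pm$, where $\omega$ now acts as a Fourier multiplier. Let $W$ be one of these. It solves a half-wave equation by \eqref{wave}, with a source of $L^2$ norm at most $\|j\|$. We also know that
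\[
\sup_t\|W\|^2+\la^{-1}\int\|W\|^2dt+\int\|j\|^2dt\lesssim1.
\]

The Strichartz and Bernstein inequalities bound a free wave in $L^3_tL^\infty_x$ by $\la^{7/6}$ times its $L^2$ norm. On an interval $J'$ of length at most $\la^{1/2}$, H\"older's inequality and Duhamel's formula thus give
\[
\|W\|_{L^2(J';L^\infty_x)}^2\lesssim\la^{1/6}\la^{7/3}\Big(\inf_{J'}\|W\|^2+\la^{1/2}\int_{J'}\|j\|^2dt\Big).
\]
Divide the time interval into pieces of length $\la^{1/2}$ and at most one shorter piece. On the full pieces, $\inf_{J'}\|W\|^2\le\la^{-1/2}\int_{J'}\|W\|^2dt$. Summation gives $\|W\|_{L^2_tL^\infty_x}^2\lesssim\la^{5/2}(1+\la^{1/2})\lesssim\la^3$.
\end{proof}

\subsection{Estimates on the nonlinear terms}

Put $|f|_Z^2=|f|_{\FD,\ell}^2+|f|_{\ell+3/2}^2$. Lemma \ref{lem.Q} gives the pointwise bound
\begin{equation}\label{pt}
|\CQ(f,f')|_{*,\ell}+|\CT_{U'}f|_{*,\ell}\lesssim|f|_Z\big(|f'|_4+|(E',B')|\big).
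\end{equation}
Let $\varsigma=\frac2{15}(m-\ell)$ and
\[
\al_n(U)=\|\Delta_nU\|_{X_\ell}+2^{-n\varsigma}\|U\|_{X_m}.
\]
This sequence is bounded if $U\in X_m$. Since $\varsigma>s$, we have $\sum_n2^{ns}\al_n(U)\sim\|U\|_\CX$.

\begin{lemma}\label{lem.Z}
For $U\in X_m$,
\begin{equation}\label{Z}
\begin{aligned}
\|\Delta_nf\|_{L^2_tL^2_xZ}&\lesssim\al_n(U)&&(n\ge1),\\
\|\Delta_nf\|_{L^2_tL^\infty_xZ}&\lesssim2^{3n/2}\al_n(U)&&(n\ge0).
\end{aligned}
\end{equation}
Moreover,
\begin{multline}\label{all}
\|f\|_{L^2_tL^\infty_xZ}+\|(|f|_\ell,E,B)\|_{L^\infty_{t,x}}+\|(E,B)\|_{L^2_tL^\infty_x}\\
+\|E\|_{L^2_tL^2_x}+\|(\rho,j)\|_{L^2_tH^{1/2}_x}\lesssim\|U\|_\CX.
\end{multline}
\end{lemma}

\begin{proof}
Let $|k|\ge1$. If $\jv^{15/2}\le|k|$, then $w=\jv^{3/2}$. Otherwise
\[
w\jv^m=\jv^{\ell+3/2}\,\jv^{m-\ell-5/2}|k|^{1/3}\ge\jv^{\ell+3/2}|k|^\varsigma.
\]
In both cases $\jv^{\ell+3/2}\le w\jv^\ell+|k|^{-\varsigma}w\jv^m$. This gives the first bound in \eqref{Z}, and Bernstein's inequality gives the second for $n\ge1$. For $n=0$ use \eqref{low} and $|f|_Z\lesssim|f|_{\FD,m}$. Estimate \eqref{all} follows by summing over $n$, using Lemma \ref{lem.str}, \eqref{def.mac} and $s\ge\frac32$.
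\end{proof}

For $U'\in\CX$ define a positive linear operator on sequences by
\[
(\CK_{U'}\xi)_n=\sum_{p,p'}2^{\frac32\min\{p,p'\}}\,\xi_p\,\al_{p'}(U').
\]
The sum is over those $p,p'\ge0$ for which the two largest of $n,p,p'$ differ by at most one.

\begin{lemma}\label{lem.nl}
For $\ell'\ge\ell$,
\begin{align}
\|\CQ(f,f')\|_{L^2(*,\ell')}&\lesssim\|U\|_{X_{\ell'}}\|U'\|_\CX,\label{N1}\\
\|\CQ(f,f')\|_{L^2(*,\ell)}+\|\CT_{U'}f\|_{N_\ell}&\lesssim\|U\|_\CX\|U'\|_{X_\ell},\label{N2}\\
\|\Delta_n\CQ(f,f')\|_{N_\ell}+\|\Delta_n\CT_{U'}f\|_{N_\ell}&\lesssim(\CK_{U'}\al(U))_n\qquad(n\ge1).\label{N3}
\end{align}
The operator $\CK_{U'}$ has norm $O(\|U'\|_\CX)$ for both of the norms $\sup_n|\xi_n|$ and $\sum_n2^{ns}|\xi_n|$.
\end{lemma}

\begin{proof}
By \eqref{Q1},
\[
|\CQ(f,f')|_{*,\ell'}\lesssim|f'|_4\big(|(I-\Pi)f|_{\FD,\ell'}+|f|_{\ell'}\big).
\]
Place $|f'|_4$ in $L^\infty_{t,x}$ for the first product and in $L^2_tL^\infty_x$ for the second. With \eqref{all} this proves \eqref{N1}.

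The $L^2(*,\ell)$ norms in \eqref{N2} are bounded by \eqref{pt} and \eqref{all}. By \eqref{PT}, $\Pi\CT_{U'}f$ consists of products $\psi\psi'$, where $\psi$ is a component of $(\rho,j)(f)$ and $\psi'$ is a component of $(E',B')$. For the high frequencies of $\psi'$, we bound the Fourier transform of the product on $|k|<1$ by Cauchy--Schwarz. This gives
\begin{align*}
\|\Delta_0(\psi\psi')\|&\lesssim\|\psi\|\,\|\Delta_0\psi'\|_{L^\infty}+\|\psi\|_{H^{1/2}}\|(I-\Delta_0)\psi'\|_{H^{-1/2}}\\
&\lesssim\|\psi\|_{H^{1/2}}\CD_\ell(U')^{1/2}.
\end{align*}
Integration in time completes the proof of \eqref{N2}.

For \eqref{N3}, note that $\Delta_0\Delta_n=0$, so only the $L^2(*,\ell)$ norm is involved. Expand $f=\sum\Delta_pf$ and $U'=\sum\Delta_{p'}U'$. Only the pairs that occur in $\CK_{U'}$ contribute. Apply \eqref{pt} and \eqref{Z} to each pair. If $p\le p'$, use $L^2_tL^\infty_x\times L^\infty_tL^2_x$. If $p>p'$, then $p\ge1$ and we use $L^2_tL^2_x\times L^\infty_tL^\infty_x$.

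Finally, for fixed $p,p'$ we have $n\le\max\{p,p'\}+1$, and
\[
s\max\{p,p'\}+\tfrac32\min\{p,p'\}\le s(p+p').
\]
This gives the weighted bound on $\CK_{U'}$. For fixed $n,p'$, either $p\le p'+1$ or $|p-n|\le1$. Hence $\sum_p2^{\frac32\min\{p,p'\}}\lesssim2^{3p'/2}$, which gives the bound in the supremum norm.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm.gl}(i)]
We work on $[0,\infty)$. Let $\mathbb B$ be the closed ball of small radius $\eps$ in $\CX$. By lower semicontinuity it is complete for the metric of $X_\ell$. If $\wt U\in\mathbb B$, then by \eqref{all} its fields are bounded and satisfy \eqref{small}. Let $U=\Phi(\wt U)$ be the solution of \eqref{M}, \eqref{ls} with $S=\CQ(\tilde f,\tilde f)$.

\medskip\noindent{\bf Step 1.} We show that $\Phi$ maps $\mathbb B$ into itself. Since $\Pi S=0$, Theorem \ref{thm.lin} with the weight $m$ and \eqref{N1} give
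\[
\al_0(U)\lesssim\|U\|_{X_m}\lesssim Y_0+\eps^2.
\]
For $n\ge1$, the function $\Delta_nU$ solves \eqref{ls} with zero background fields and source $\Delta_n(S-\CT_{\wt U}f)$. Theorem \ref{thm.lin} with the weight $\ell$ and Lemma \ref{lem.nl} yield, term by term,
\[
\al(U)\le\xi+C\CK_{\wt U}\al(U),\qquad\text{where}\quad \sum_n2^{ns}\xi_n\lesssim Y_0+\eps^2.
\]
The sequence $\al(U)$ is bounded, so $(C\CK_{\wt U})^N\al(U)\to0$ as $N\to\infty$. By iteration, $\al(U)\le\sum_{N\ge0}(C\CK_{\wt U})^N\xi$. Hence $\|U\|_\CX\le C_1(Y_0+\eps^2)$. Taking $\eps=2C_1Y_0$ with $Y_0$ small, we get $\Phi(\mathbb B)\subset\mathbb B$.

\medskip\noindent{\bf Step 2.} Let $U^p=\Phi(\wt U^p)$ for $p=1,2$. The difference $U^1-U^2$ solves \eqref{ls} with zero data, the fields of $\wt U^1$, and the source
\[
\CQ(\tilde f^1-\tilde f^2,\tilde f^1)+\CQ(\tilde f^2,\tilde f^1-\tilde f^2)-\CT_{\wt U^1-\wt U^2}f^2.
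\]
The sum of the first two terms is annihilated by $\Pi$. By \eqref{N1} and \eqref{N2},
\begin{equation}\label{contr}
\|U^1-U^2\|_{X_\ell}\lesssim\eps\|\wt U^1-\wt U^2\|_{X_\ell}.
\end{equation}
So $\Phi$ has a fixed point $U$, which solves \eqref{M}, \eqref{VM} and satisfies \eqref{main}. It is continuous for $\CE_m^{1/2}$. The series in \eqref{def.Y} converges uniformly in time, so $U$ is continuous for $Y$.

Let $U'\in\CX([0,T])$ be another solution that agrees with $U$ up to a time $t_0<T$. By \eqref{N1} and Section \ref{sec.weak} it is continuous for $\CE_m^{1/2}$. Dominated convergence gives
\[
\|U'\|_{\CX([t_0,t_0+\tau])}\to Y(U(t_0))\le\eps\qquad(\tau\to0).
\]
So \eqref{contr} applies to $U$ and $U'$ on a short interval after $t_0$, and they agree there. Uniqueness follows.

\medskip\noindent{\bf Step 3.} Suppose that $\mu+f_{0,\pm}\ge0$, and let $F=\mu+f_\pm$. On $\{F<0\}$ we have $|F|\le|f|$ and $|\na_v\mu|\le|v||f|$, so $\jv^\ell F^-\in\CH$. Apply the second identity in \eqref{chain} to $\chi(|x|/N)\jv^\ell F$ and let $N\to\infty$. The cutoff error vanishes because $m\ge\ell+1$. Since $Q$ is local in its first argument, Lemma \ref{lem.B}, \eqref{Q1} and \eqref{all} give
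\begin{align*}
\tfrac12\tfrac{d}{dt}\|F^-\|_\ell^2&\le\lag Q(F^-,2\mu+f_++f_-),\jv^{2\ell}F^-\rag+C\|F^-\|_\ell^2\\
&\le(C\eps-\ka)\|F^-\|_{\FD,\ell}^2+C\|F^-\|_\ell^2.
\end{align*}
By Gronwall's inequality, $F^-=0$.
\end{proof}

\subsection{Time decay}

We use the Fourier splitting method of Schonbek \cite{Sch}, with additional cuts at high frequency and at large velocity.

\begin{proof}[Proof of Theorem \ref{thm.gl}(ii) and (iii)]
Write $J_t=[t,\infty)$ and $e(t)=\CE_\ell(U(t))$. Fix $\ell'\in[\ell,m]$; only two values will be used. For small $\eps_0$, Theorem \ref{thm.lin} on $J_t$ and \eqref{N1} give
\begin{equation}\label{restart}
\|U\|_{X_{\ell'}(J_t)}^2\lesssim\CE_{\ell'}(U(t)).
\end{equation}
For $0<r\le1$ let $\Delta_{<r}$ be the projection onto $\{|k|<r\}$. The coefficients in \eqref{def.mac} are at least $\ka r^2$ when $r\le|k|\le r^{-2}$, and $\jv^\ga\ge r^2$ when $\jv\le r^{-2/3}$. So any triple $V=(f,E,B)$ satisfies
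\begin{equation}\label{split}
\CE_{\ell'}(V)\lesssim r^{-2}\CD_{\ell'}(V)+\CR_{\ell'}(V)^2,
\end{equation}
where
\[
\CR_{\ell'}(V)=\CE_\ell(\Delta_{<r}V)^{1/2}+\|1_{|D_x|>r^{-2}}(E,B)\|+\|1_{\jv>r^{-2/3}}f\|_{\ell'}.
\]
The nonlinear term $S_U=\CQ(f,f)-\CT_Uf$ has finite $N_\ell$ norm by \eqref{N2}. Apply Theorem \ref{thm.lin} to $\Delta_{<r}U$ with zero background fields, and bound the other two terms of $\CR_\ell$ by \eqref{main}. For $T\le\infty$ this gives
\begin{equation}\label{rem}
\sup_{t<T}\CR_\ell(U(t))\lesssim\CE_\ell(\Delta_{<r}U_0)^{1/2}+\|\Delta_{<r}S_U\|_{N_\ell([0,T))}+r^{3/2}.
\end{equation}

\medskip\noindent{\bf Step 1.} Since $\CD_\ell(U)$ is integrable in time, \eqref{restart} and \eqref{split} imply
\[
\limsup_{t\to\infty}e(t)\lesssim\liminf_{t\to\infty}e(t)\lesssim\sup_t\CR_\ell(U(t))^2.
\]
By \eqref{rem} and dominated convergence, the right side tends to zero with $r$. Thus $e(t)\to0$, and (ii) follows by dominated convergence in $n$.

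\medskip\noindent{\bf Step 2.} Assume the hypothesis of (iii). Below, $C'$ may depend on the $L^1$ norms of the data and on a parameter $N$, while $C$ does not. By \eqref{pt} and \eqref{PT},
\[
\big\||S_U|_{*,\ell}\big\|_{L^1_x}\lesssim\big(\CD_m(U)^{1/2}+e^{1/2}\big)e^{1/2},\qquad
\big\||\Pi S_U|_0\big\|_{L^1_x}\lesssim\CD_\ell(U)^{1/2}e^{1/2}.
\]
We also have $\|\Delta_{<r}\psi\|\lesssim r^{3/2}\sup_k|\hat\psi|$. So \eqref{rem} becomes
\begin{equation}\label{rem2}
\sup_{t<T}\CR_\ell(U(t))^2\le C'r^3A(T),\qquad A(T)=1+\int_0^Te(t)\,dt.
\end{equation}
Let $t\ge N$ and $r^2=N/t$. Average \eqref{split} over $[t,2t]$ and use \eqref{restart} on both sides. We obtain
\[
e(2t)\le CN^{-1}e(t)+C't^{-3/2}A(2t).
\]
Fix $N$ large. Then $\Psi(T)=\sup_{t\le T}t^{3/2}e(t)$ satisfies $\Psi(T)\le C'A(T)$. On the other hand, $e(t)\le\min\{1,\Psi(T)t^{-3/2}\}$ for $t\le T$, so $A(T)\lesssim1+\Psi(T)^{2/3}$. Hence $\Psi$ and $A$ are bounded. This is the first rate in (iii).

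\medskip\noindent{\bf Step 3.} Let $s\ge\frac94$ and $m_0=\ell+12$. Then $m>m_0+\frac94$, and $(\frac32,\ell,m_0)$ satisfies \eqref{ind}. Let $z_0(t)\lesssim\eps$ be the $\CX(J_t)$ norm of $U$ for these indices, and let $z_1(t)=\|\na_xU\|_{X_\ell(J_t)}$. By Lemma \ref{lem.nl},
\[
\|\na_xS_U\|_{N_\ell(J_t)}+\sum_{n\ge1}2^{3n/2}\|\Delta_nS_U\|_{N_\ell(J_t)}\lesssim z_0(t)^2.
\]
Interpolation between the two parts of $Y$ gives
\[
\|\Delta_nf\|_{\ell+15/4}\lesssim2^{-n(s-1/2)}\le2^{-7n/4},
\]
and we have $\|\Delta_n(E,B)\|\lesssim2^{-9n/4}$. Together with \eqref{rem2}, these bounds give
\begin{gather*}
\sup_t\CR_{m_0}(U)+\sum_{n\ge1}2^{3n/2}\sup_t\CR_\ell(\Delta_nU)\le C'r^{3/2},\\
\sup_t\CR_\ell(\na_xU)\le C'r^{5/2}.
\end{gather*}
For $\tau\in[t,2t]$, apply Theorem \ref{thm.lin} on $J_\tau$ to $\Delta_nU$ and to $\na_xU$, with zero background fields. Apply \eqref{restart} with $\ell'=m_0$ to $U$ itself. Average over $\tau$ and use \eqref{split} with $r^2=N/t$. The result is
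\begin{align*}
z_0(2t)&\le C(N^{-1/2}+\eps)z_0(t)+C't^{-3/4},\\
z_1(2t)&\le CN^{-1/2}z_1(t)+Cz_0(t)^2+C't^{-5/4}.
\end{align*}
Choose $N$ large and $\eps_0$ small, so that $C(N^{-1/2}+\eps)\le\frac14$. Iteration gives first $z_0(t)\le C't^{-3/4}$ and then $z_1(t)\le C't^{-5/4}$. This completes the proof of Theorem \ref{thm.gl}.
\end{proof}

\section{Necessity of the higher moment}\label{sec5}

A fast particle crosses a magnetic field before collisions can act. The crossing turns oscillations in $v$, which the norm $Y$ does not see, into oscillations in $x$.

\begin{proof}[Proof of Theorem \ref{thm.ni}]
Let $e_1,e_2,e_3$ be the standard basis. Fix a nonzero $\psi\ge0$ in $C_c^\infty(\{|x|<1,|v|<1\})$. Fix a divergence-free $B_1\in C_c^\infty$ equal to $x_2e_3$ for $|x|\le3$, for example the curl of a truncation of $-\frac12x_2^2e_1$. Choose $\theta$ with
\[
\frac{m-\ell}{s}<\theta<\frac{|\ga+1|}{2}\le1.
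\]
For large $r$ put $\eta=r^\theta$ and
\[
E_0=0,\qquad B_0=\de B_1,\qquad f_{0,\pm}=\de r^{-m}\psi(x,v-re_1)\,(1+\cos\eta v_2).
\]
The compatibility conditions hold, and $Y(U_0)\lesssim\de$ uniformly in $r$. Fix $\de\in(0,1)$ so that $Y(U_0)\le\eps$. Suppose that for every large $r$ there is a solution on $[0,\eps]$ with $Y(U(t))\le1/\eps$. Constants may now depend on $\eps$ and $\de$, but not on $r$.

For $0\le t\le1/r$ define
\[
\varphi(t,x,v)=\varphi_0(x-rte_1,\ v-re_1+\de rtx_2e_2),\qquad \varphi_0=\psi\,e^{i\eta v_2}.
\]
This function is supported in $\Omega=\{|x|\le2,\ |v-re_1|\le2\}$. It satisfies $|\na_{x,v}\varphi|\lesssim\eta$, $|\na_v^2\varphi|\lesssim\eta^2$, and
\[
\pa_t\varphi+re_1\cdot\na_x\varphi+(re_1\times B_0)\cdot\na_v\varphi=0.
\]
Since $\|j\|\lesssim1$, the Maxwell equations give $\|E(t)\|+\|B(t)-B_0\|\lesssim t\le1/r$. Therefore
\[
\big\|\pa_t\varphi+v\cdot\na_x\varphi+(E+v\times B)\cdot\na_v\varphi\big\|_{L^2(\Omega)}\lesssim\eta.
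\]
With $G=F_++F_-$, the collision term acts on $\varphi$ by
\[
\lag Q(F_+,G),\varphi\rag=\iint F_+\big\{(\phi*G):\na_v^2\varphi+2((\na\cdot\phi)*G)\cdot\na_v\varphi\big\}\,dx\,dv.
\]
By \eqref{coef}, the expression in braces is $O(r^{\ga+2}\eta^2)$ in $L^2(\Omega)$. The Maxwellian is exponentially small on $\Omega$, so $\|F_+\|_{L^2(\Omega)}\lesssim r^{-m}$. Testing \eqref{V} with $\varphi$, we see that $y(t)=\iint F_+\varphi\,dx\,dv$ obeys
\[
|y(1/r)-y(0)|\lesssim r^{-m}\big(r^{-1}\eta+r^{\ga+1}\eta^2\big)=o(r^{-m}).
\]
By the Riemann--Lebesgue lemma, $y(0)=\de r^{-m}(\frac12\|\psi\|^2+o(1))$. Hence $|y(1/r)|\gtrsim r^{-m}$.

On the other hand,
\[
\varphi(1/r,x,v)=e^{i\eta(v_2+\de x_2)}\psi_1(x,v-re_1)
\]
with $\psi_1\in C_c^\infty$ independent of $r$. So $\|\varphi(1/r)\|_{L^2_vH^{-s}_x}\lesssim\eta^{-s}$. Since $Y$ controls $\jv^\ell f$ in $L^2_vH^s_x$, we get $|y(1/r)|\lesssim r^{-\ell-\theta s}=o(r^{-m})$. This contradiction proves the theorem.
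\end{proof}

\end{document}
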